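# On involutions with isolated fixed points of closed hyperbolic manifolds of dimension three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panov and Petrunin asked whether every finitely presented group is the fundamental group of a quotient $M/J$, where $M$ is a closed hyperbolic $3$-manifold and $J$ is an isometric involution, possibly with only isolated fixed points. We answer affirmatively, in a stronger form and also in dimension $4$. For $n=3,4$ we construct one cocompact arithmetic lattice in $\operatorname{Isom}(\mathbb H^n)$ whose only torsion elements are central symmetries, and whose subgroups of finite index give quotients of $\mathbb H^n$ with arbitrary finitely presented fundamental groups. Thus all the manifolds $M$ can be taken to cover a single arithmetic manifold. The construction is explicit, and the finite data it uses are given in three tables.

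## 0. Introduction

The fundamental group of a closed hyperbolic manifold is very special. If the lattice is allowed to have torsion, the fundamental group of the quotient space can be arbitrary. It is natural to ask how little torsion is needed for this. The mildest kind is a *central symmetry*, that is, an involution of $\mathbb H^n$ with exactly one fixed point.

We recall the definitions and what is known. For a group $\Lambda$, let $\operatorname{Tor}\Lambda$ be the set of its non-trivial elements of finite order, and put
$$\overline\Lambda=\Lambda/\langle\operatorname{Tor}\Lambda\rangle .$$
If $\Lambda\subset\operatorname{Isom}(\mathbb H^n)$ is discrete, then $\overline\Lambda=\pi_1(\mathbb H^n/\Lambda)$ (see Sect. 1.1). The group $\Lambda$ is called *telescopic* if every finitely presented group is isomorphic to $\overline{\Lambda'}$ for some subgroup $\Lambda'\subset\Lambda$ of finite index.

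D. Panov and A. Petrunin [PP1] constructed cocompact telescopic lattices in dimensions $3$ and $4$. These lattices contain rotations. They deduced a theorem announced by Aitchison: every finitely presented group is $\pi_1(M/J)$ for a closed oriented $3$-manifold $M$ and a smooth involution $J$ with isolated fixed points. Here $M$ need not be hyperbolic. M. Kapovich [K] constructed a telescopic subgroup of $\operatorname{Isom}(\mathbb H^3)$ whose only torsion elements are central symmetries. It is convex cocompact but has infinite covolume, so the resulting hyperbolic manifolds are not closed. In dimension $4$, J. Fine and D. Panov [FP] used an involution of the Davis manifold with isolated fixed points and simply connected quotient.

The following question is posed in [PP2, Sect. 3]. It is recorded there that an affirmative answer had been announced and later withdrawn.

**Question.** *Is every finitely presented group the fundamental group of $M/J$ for a closed hyperbolic $3$-manifold $M$ and an isometric involution $J$? If so, can $J$ have only isolated fixed points?*

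Our main result is the following.

**Theorem 1.** *For $n=3$ and $n=4$ there is a cocompact arithmetic lattice $\Gamma_n\subset\operatorname{Isom}(\mathbb H^n)$ which is telescopic and all of whose torsion elements are central symmetries. The group $\Gamma_3$ has index $64$ in the reflection group of the right-angled dodecahedron, and $\Gamma_4$ has index $4096$ in the reflection group of the right-angled $120$-cell.*

**Theorem 2.** *For $n=3$ and $n=4$ there is a closed orientable arithmetic hyperbolic $n$-manifold $M_n$ with the following property. For every finitely presented group $G$ there are finite covers $M\to M_n$ of arbitrarily large degree, each with an isometric involution $J$ having only isolated fixed points, such that $\pi_1(M/J)\cong G$.*

The method is to use central symmetries themselves to remove all other torsion. Each vertex of a right-angled polyhedron is the centre of a central symmetry in its reflection group. We choose so many vertices that, modulo their symmetries, most facets generate a finite central subgroup. Passing to a cover which unwraps the mirrors then creates no unwanted loops.

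Section 1 contains preliminaries, and Sect. 2 the precise formulations. Section 3 treats an auxiliary group and follows the idea of [PP1]. The lattices are constructed in Sects. 4 and 5. We use compact right-angled polyhedra, which exist only for $n\le4$, and we prove nothing for $n\ge5$. For $n=2$ both theorems are false, since the quotient is a surface.

## 1. Right-angled reflection groups and central symmetries

### 1.1. The fundamental group of a quotient

Let $\Lambda\subset\operatorname{Isom}(\mathbb H^n)$ be discrete. By Armstrong's theorem [A], $\pi_1(\mathbb H^n/\Lambda)$ is the quotient of $\Lambda$ by the subgroup generated by the elements having a fixed point. These are the elements of finite order, so
$$\pi_1(\mathbb H^n/\Lambda)\cong\overline\Lambda. \tag{1.1.1}$$

### 1.2. Right-angled polyhedra

We use the following standard facts (see [V], [D]). Let $P\subset\mathbb H^n$ be a compact right-angled polyhedron. We denote a facet and the reflection in it by the same letter. These reflections generate a discrete group $W(P)$ with fundamental domain $P$. Its defining relations say that every generator is an involution and that adjacent facets commute.

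Facets have a common point if and only if they are pairwise adjacent. Every torsion element of $W(P)$ is conjugate to the product of $k$ pairwise adjacent facets, where $1\le k\le n$. Its fixed subspace has codimension $k$, so it is a central symmetry exactly when $k=n$. The product of the $n$ facets at a vertex will be called the *symmetry of that vertex*.

We define subgroups of $W(P)$ by colouring facets with elements of elementary abelian $2$-groups, as in [Ve] and [DJ]. There the colours at each vertex are independent. Here we allow their sum to vanish.

### 1.3. The dodecahedron and the 120-cell

Let $W_{12}$ and $W_{120}$ be the reflection groups of the right-angled dodecahedron and $120$-cell. They have finite index in the simplex groups $[5,3,4]$ and $[5,3,3,4]$, and so are arithmetic [V].

Facets of the dodecahedron are vertices of an icosahedron $I$. We denote them by $A_i,B_i,C_i,D_i$, where $i\in\mathbb Z/3$. The edges of $I$ are
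$$A_iC_i,\quad B_iD_i,\qquad\text{and}\qquad A_iA_j,\quad A_iB_j,\quad B_iC_j,\quad C_iD_j,\quad D_iD_j\quad(j\ne i). \tag{1.3.1}$$

Facets of the $120$-cell are vertices of the $600$-cell. Seen from one vertex, they form nine layers, numbered $0,\dots,8$, of sizes $1,12,20,12,30,12,20,12,1$ (see [C]). We denote the facets in these layers by
$$p,\quad v^1,\quad t^2,\quad v^3,\quad e^4,\quad v^5,\quad t^6,\quad v^7,\quad q,$$
where $v$, $e$ and $t$ run through the vertices, edges and triangles of $I$. The adjacent pairs are the following, together with their images under the reflection exchanging layers $k$ and $8-k$:

- $p$ and $v^1$; $v^1$ and $v^3$; $v^3$ and $v^5$;
- $v^1$ and $w^1$, if $vw$ is an edge;
- $t^2$ and each of $v^1$, $v^3$, $e^4$, if $v\in t$ and $e\subset t$;
- $v^3$ and $e^4$, if $v\in e$;
- $t^2$ and $\tilde t^{\,2}$, if the triangles $t,\tilde t$ share an edge;
- $e^4$ and $\tilde e^{\,4}$, if the edges $e,\tilde e$ lie in one triangle.

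## 2. The construction: formulations

### 2.1. The principle

Let $\alpha:\Lambda\to\Lambda_1$ be a surjective homomorphism whose kernel is generated by elements of finite order. Then
$$\overline\Lambda\cong\Lambda_1/\langle\alpha(\operatorname{Tor}\Lambda)\rangle. \tag{2.1.1}$$
We apply this twice, each time with a kernel generated by central symmetries. The first application reduces dimension three to a problem about permutations. The second reduces dimension four to dimension three.

### 2.2. The results

**Basic Theorem 2.2.1.** *There is a subgroup $\Gamma_3\subset W_{12}$ of index $64$ all of whose torsion elements are central symmetries. For every finitely presented group $G$, it has subgroups $\Gamma'$ of arbitrarily large finite index such that $\overline{\Gamma'}\cong G$ and $\operatorname{Tor}\Gamma'\ne\emptyset$.*

**Theorem 2.2.2.** *Let $\Lambda\subset W_{12}$ have finite index. Suppose that $\operatorname{Tor}\Lambda$ is non-empty and consists of central symmetries. Then there is an orientation-preserving subgroup $\Lambda^\sharp\subset W_{120}$ of index $64\,[W_{12}:\Lambda]$ such that:*

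*a) $\operatorname{Tor}\Lambda^\sharp$ is non-empty and consists of central symmetries;*

*b) $\overline{\Lambda^\sharp}\cong\overline\Lambda$.*

*The correspondence $\Lambda\mapsto\Lambda^\sharp$ preserves inclusions. Moreover, there is a homomorphism $\mu:W_{120}\to\mathbb Z/2$, independent of $\Lambda$, which equals $1$ on $\operatorname{Tor}\Lambda^\sharp$.*

These are proved in Sects. 4 and 5. We first deduce the results of the Introduction.

*Proof of Theorems 1 and 2.* Put $\Gamma_4=\Gamma_3^\sharp$. Theorem 1 follows at once from the two theorems above.

Let $\mu_3:W_{12}\to\mathbb Z/2$ be the orientation character, and let $\mu_4=\mu$. Then $\mu_n=1$ on $\operatorname{Tor}\Gamma_n$, so
$$M_n=\mathbb H^n/(\Gamma_n\cap\ker\mu_n)$$
is a closed orientable manifold. Given $G$, choose $\Gamma'\subset\Gamma_n$ of large finite index with $\overline{\Gamma'}\cong G$ and $\operatorname{Tor}\Gamma'\ne\emptyset$. The group $\Gamma'\cap\ker\mu_n$ has index two in $\Gamma'$. It defines a cover $M$ of $M_n$ with an isometric involution $J$ such that $M/J=\mathbb H^n/\Gamma'$. Fixed points of $J$ lift to fixed points of torsion elements of $\Gamma'$, so they are isolated. Now apply (1.1.1). ∎

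## 3. An auxiliary group

### 3.1. Pairs of permutations

Let $g,r$ be permutations of a finite set $Y$ generating a transitive group. Form the graph with vertex set $Y$ and edges $y\to gy$ and $y\to ry$. Each cycle of each of the four permutations
$$r,\qquad g,\qquad gr,\qquad g^{-1}r$$
defines a closed path in this graph. Attach one disc along each such path, and call the resulting complex $Z(g,r)$.

The next lemma is due to Panov and Petrunin ([PP1], [PP2]). We include a short proof.

**Lemma 3.1.1.** *Every finitely presented group $G$ is isomorphic to $\pi_1Z(g,r)$ for some $g,r$, and $Y$ can be taken arbitrarily large.*

*Proof.* There are a closed oriented surface $\Sigma$ and finitely many closed curves on it such that attaching discs along the curves gives a space with fundamental group $G$. We may add contractible curves. So we may assume that the curves meet only in transverse double points, that there are arbitrarily many such points, and that the union of the curves cuts $\Sigma$ into discs.

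Replace every curve by two close parallel copies. Each double point becomes a small square. Add the circle circumscribed about this square. The new curves have the same normal closure in $\pi_1\Sigma$, and they meet only in transverse triple points.

Their union is a connected $6$-valent graph whose complementary regions are discs. These are the old regions, the strips between parallel copies, the circular segments and the squares. Colour the strips and squares black, and the other regions white. Orient each edge so that black is on its left. Incoming and outgoing edges then alternate round each triple point, so each curve is coherently oriented.

Let $Y$ be the set of edges. Let $ry$ be the edge following $y$ on its curve. Let $gy$ be the next outgoing edge counterclockwise at the initial point of $y$. Then $gr$ follows the boundaries of the black regions, and $g^{-1}r$ those of the white regions.

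The cycles of $g$ bound disjoint triangles in $Z(g,r)$, one for each triple point. Collapsing these triangles to points turns $Z(g,r)$ into $\Sigma$ with a disc attached along each curve. ∎

### 3.2. The group $T$

Let $T$ be generated by seven involutions $x_i,s_i$ $(i\in\mathbb Z/3)$ and $z$, with the further relations
$$x_0x_1x_2=1,\qquad (x_is_i)^2=1,\qquad (zs_i)^2=1. \tag{3.2.1}$$
Let $V=\{1,\xi_0,\xi_1,\xi_2\}$ be a Klein four-group. Define $\psi:T\to V$ by
$$\psi(x_i)=\xi_i,\qquad\psi(z)=\psi(s_i)=\xi_0. \tag{3.2.2}$$
Let $\mathcal E\subset\ker\psi$ be the set of all conjugates in $T$ of $x_0s_0$, $zs_0$, $zs_1$ and $zs_2$.

**Proposition 3.2.1.** *For every finitely presented group $G$ there are subgroups $T'\subset\ker\psi$, of arbitrarily large finite index in $T$, such that $T'/\langle T'\cap\mathcal E\rangle\cong G$.*

*Proof.* Take $Y,g,r$ from Lemma 3.1.1 and put $X=Y\times V$. Let $x_i$ multiply the second coordinate by $\xi_i$. Let $z$ make the exchanges
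$$(y,1)\leftrightarrow(ry,\xi_0),\qquad (y,\xi_1)\leftrightarrow(gy,\xi_2).$$
Thus $z$ multiplies the second coordinate by $\xi_0$.

Each orbit of $\langle z,x_i\rangle$ is a polygon with vertices $a_k$, $k\in\mathbb Z/2\ell$. We number them so that $z$ exchanges $a_{2k},a_{2k+1}$ and $x_i$ exchanges $a_{2k+1},a_{2k+2}$. On this orbit define
$$s_i(a_k)=a_{1-k}.$$
This is an involution without fixed points, and it commutes with $z$ and $x_i$. We have obtained a transitive action of $T$ on $X$.

The second coordinate of $a_k$ is that of $a_0$ multiplied by $1,\xi_0,\xi_0\xi_i,\xi_i$ for $k\equiv0,1,2,3\pmod 4$ respectively. Hence $s_i$ multiplies the second coordinate by $\xi_0$, and $\ell$ is even if $i\ne0$. It follows that the stabilizer $T'$ of a point lies in $\ker\psi$. Its index in $T$ is $4|Y|$.

By covering space theory, $T'/\langle T'\cap\mathcal E\rangle$ is the fundamental group of the following complex. Its vertex set is $X$, and it has one edge for each orbit of each generator. It has a $2$-cell along each relator (3.2.1) at each vertex. It also has a $2$-cell filling each bigon formed by an $s_i$-edge and a $z$-edge, or by an $s_0$-edge and an $x_0$-edge.

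Consider one of the polygons above. Its $s_i$-edges are $\ell$ parallel chords, which cut it into $\ell-1$ quadrilaterals and two bigons. The quadrilaterals are relator cells. The bigon at $a_0a_1$ has a $z$-edge. The bigon at $a_\ell a_{\ell+1}$ has a $z$-edge if $\ell$ is even, and an $x_0$-edge if $\ell$ is odd. So both bigons are filled. Every other cell containing one of these chords repeats one of these cells or runs twice round a bigon. Therefore, without changing the fundamental group, we may erase all $s_i$-edges and fill each polygon with one disc.

Each set $\{y\}\times V$, with its $x_i$-edges and triangles, is the boundary of a tetrahedron. Collapse it to a point $y$. The $z$-edges become the edges $y\to ry$ and $y\to gy$. The polygons of $\langle z,x_0\rangle$ become the cycles of $r$ and of $g$. Those of $\langle z,x_2\rangle$ become the cycles of $gr$, and those of $\langle z,x_1\rangle$ the cycles of $g^{-1}r$. The result is $Z(g,r)$. ∎

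## 4. Dimension three

### 4.1. The polyhedron

The facets $B_0,B_1,B_2$ of the dodecahedron are pairwise disjoint. Let $P$ be the union of the dodecahedron and its mirror images in these three facets. It is a right-angled polyhedron, and $W=W(P)$ has index $4$ in $W_{12}$.

The facets $A_i,C_i,D_i$ extend to facets of $P$, and we keep their names. The neighbours of $B_{i+2}$, in cyclic order, are
$$A_i,\quad A_{i+1},\quad C_{i+1},\quad D_{i+2},\quad C_i. \tag{4.1.1}$$
The dodecahedron attached along $B_{i+2}$ contributes six new facets. Five of them, $E_i^1,\dots,E_i^5$, form a ring, and $E_i^k$ is adjacent to the $k$-th term of (4.1.1) and to the next one. The sixth, $O_i$, is adjacent to these five. Table 1 lists all $27$ facets with their neighbours.

### 4.2. The quotient by nineteen central symmetries

Let $U=\{1,u_0,u_1,u_2\}$ be a second Klein four-group. Table 1 assigns to each facet $F$ elements $\varphi(F)\in T$ and $\chi(F)\in U$. Among the facets with $\varphi\ne1$, the only adjacent pairs are
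$$A_iA_j,\qquad D_iD_j,\qquad D_{i+2}E_i^4,\qquad E_i^4E_i^5,\qquad E_i^5A_i. \tag{4.2.1}$$
In each pair the two values of $\varphi$ commute. So we obtain a homomorphism $(\varphi,\chi):W\to T\times U$.

Let $N\subset W$ be the normal closure of the symmetries of the following nineteen vertices:
$$A_0A_1A_2,\qquad C_iD_{i+1}D_{i+2},$$
$$E_i^4D_{i+2}C_i,\quad E_i^3E_i^4D_{i+2},\quad E_i^2E_i^3C_{i+1},\quad O_iE_i^2E_i^3,\quad E_i^1O_iE_i^2. \tag{4.2.2}$$

**Lemma 4.2.1.** *The homomorphism $(\varphi,\chi)$ is surjective, and its kernel is $N$.*

*Proof.* By Table 1, each element (4.2.2) lies in the kernel. We now calculate in $W/N$.

The $D_i$ commute and $C_i=D_{i+1}D_{i+2}$. So the $C_i$ commute with each other and with the $D_j$, and $C_0C_1C_2=1$. The last five relations in (4.2.2) give successively
$$E_i^4=D_{i+1},\quad E_i^3=C_i,\quad E_i^2=C_{i+2},\quad O_i=C_{i+1},\quad E_i^1=C_i.$$
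Hence $W/N$ is generated by the $A_i$, $D_i$ and $E_i^5$.

The facet $A_{i+1}$ is adjacent to $C_{i+1}$ and $E_i^1$. The facet $E_i^5$ is adjacent to $C_i$ and $O_i$. So each of $A_{i+1}$ and $E_i^5$ commutes with $C_i$ and $C_{i+1}$. Thus all the $C_j$ are central in $W/N$.

The element $E_i^5$ also commutes with $A_i$ and with $E_i^4=D_{i+1}$, and hence with $D_0D_1D_2=D_{i+1}C_{i+1}$. Therefore
$$x_i\mapsto A_iC_i,\qquad z\mapsto D_0D_1D_2,\qquad s_i\mapsto E_i^5,\qquad u_i\mapsto C_i$$
defines a surjective homomorphism $T\times U\to W/N$. Followed by $(\varphi,\chi)$, it gives the identity. So the two maps are mutually inverse. ∎

### 4.3. Proof of Basic Theorem 2.2.1

Put
$$\lambda=(\psi\varphi,\chi):W\to V\times U,\qquad \Gamma_3=\ker\lambda.$$
By Lemma 4.2.1, $\lambda$ is surjective. So $\Gamma_3$ has index $16$ in $W$ and index $64$ in $W_{12}$.

Table 1 shows that $\lambda$ is non-trivial on each facet and takes different values on adjacent facets. So $\Gamma_3$ contains no conjugate of a facet, or of a product of two adjacent facets. By Sect. 1.2, all its torsion elements are central symmetries.

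Given $G$, take $T'$ from Proposition 3.2.1 and put
$$\Gamma'=\{\gamma\in W\mid\chi(\gamma)=1,\ \varphi(\gamma)\in T'\}\subset\Gamma_3.$$
This group has index $4[T:T']$ in $W$. The map $\varphi:\Gamma'\to T'$ is surjective with kernel $N$. In particular, $\Gamma'$ has torsion. By (2.1.1), it remains to prove that
$$\varphi(\operatorname{Tor}\Gamma')\setminus\{1\}=T'\cap\mathcal E. \tag{4.3.1}$$

By (4.2.1), the image under $\varphi$ of the symmetry of any vertex lies in one of the groups $\langle x_0,x_1\rangle$, $\langle x_i,s_i\rangle$, $\langle z,s_i\rangle$. The only non-trivial elements of these groups in $\ker\psi$ are $x_0s_0$ and the $zs_i$. This proves one inclusion.

Conversely, the symmetries of the vertices $A_0C_0E_0^5$ and $O_iE_i^4E_i^5$ have $\chi=1$, and their images under $\varphi$ are $x_0s_0$ and $zs_i$. Since $\varphi$ is surjective, each element of $T'\cap\mathcal E$ is the image of a conjugate of one of these symmetries. That conjugate lies in $\Gamma'$. This proves (4.3.1) and the theorem. ∎

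## 5. Dimension four

### 5.1. A colouring of the 120-cell

Call the $107$ facets of layers $0,\dots,6$ *lower*. We colour them with elements of $\mathbb F_4^2$. Write $\mathbb F_4=\{0,1,2,3\}$, where $2=\omega$ and $3=\omega^2$, and write a colour as a pair of digits. Addition is digitwise: two equal digits have sum $0$, and two different non-zero digits have the third as their sum.

The icosahedron (1.3.1) has two commuting automorphisms $\rho$ and $\sigma$. The first increases every index by $1$. The second exchanges $A_i\leftrightarrow D_i$ and $B_i\leftrightarrow C_i$. They act on each layer. Let $\rho$ act on colours as multiplication by $\omega$, that is, by $1\to2\to3\to1$ on both digits. Let $\sigma$ act by exchanging the two digits.

The group $\langle\rho,\sigma\rangle$ has order $6$. It acts freely on the vertices, edges and triangles of $I$, except that $\rho$ fixes the triangles $A_0A_1A_2$ and $D_0D_1D_2$. So there is a unique equivariant colouring $c$ with $c(p)=00$ and the following values on representatives of the orbits:
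$$
\begin{array}{c|cc}
v&A_0&B_0\\ \hline
v^1&10&10\\ v^3&11&20\\ v^5&33&02
\end{array}
\qquad
\begin{array}{c|cccc}
t&A_0A_1B_2&A_0B_2C_0&A_0B_1C_0&A_0A_1A_2\\ \hline
t^2&01&21^*&31^*&00^*\\ t^6&22^*&02&32^*&00^*
\end{array}
$$
$$
\begin{array}{c|ccccc}
e&A_0A_1&A_0B_2&A_0C_0&A_0B_1&B_0C_1\\ \hline
e^4&23&30&01^*&23&01^*
\end{array}
\tag{5.1.1}
$$
The facet $p$, and all facets in the orbits with an asterisk, are called *marked*. A vertex of the $120$-cell is called *special* if its four facets are lower and the sum of their colours is $00$.

For a vertex $v$ of $I$ with neighbours $w_1,\dots,w_5$ in cyclic order, put
$$e_j=vw_j,\qquad o_j=w_jw_{j+1},\qquad t_j=vw_jw_{j+1}\qquad(j\in\mathbb Z/5).$$
Table 2 gives the colours of the corresponding facets for $v=A_0$ and $v=B_0$. By Sect. 1.3, the vertices of the $120$-cell with four lower facets are of the eleven kinds shown in Table 3. That table gives their colour sums. Thus, up to $\langle\rho,\sigma\rangle$, the special vertices are its entries $00$.

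**Lemma 5.1.1.** *a) Adjacent lower facets have different colours.*

*b) For each $v$, the colours of the six lower facets adjacent to $v^7$ affinely span $\mathbb F_4^2$ over $\mathbb F_2$.*

*c) Each special vertex lies on an odd number of marked facets.*

*Proof.* By equivariance it suffices to consider $v=A_0$ and $v=B_0$.

a) By Sect. 1.3, the following comparisons cover all adjacent pairs:

- $v^1$ with $p$, $w_j^1$, $t_j^2$ and $v^3$;
- $v^3$ with $t_j^2$, $e_j^4$ and $v^5$;
- $v^5$ with $e_j^4$ and $t_j^6$;
- each of $t_j^2$ and $t_j^6$ with $e_j^4$ and $e_{j+1}^4$;
- cyclically consecutive entries in each of the rows $t_j^2$, $e_j^4$ and $t_j^6$.

In each case the colours in Table 2 differ.

b) The six facets are $v^5$ and the $t_j^6$. For $A_0$ their colours include the five affinely independent points $00,02,22,32,11$. For $B_0$ they include the five affinely independent points $02,03,23,21,33$.

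c) In row 1 of Table 3, the only marked facet is $p$. For every other entry $00$, count the asterisks on its four facets in Table 2. There are three in row 5 at $(A_0,3)$ and $(B_0,2)$, and in row 9 at $(A_0,3)$, $(B_0,2)$ and $(B_0,4)$. In all other cases there is one. ∎

### 5.2. The quotient by the special vertices

Put $H=\mathbb F_2\times\mathbb F_4^2$, an elementary abelian group of order $32$. Let $\langle q\rangle$ have order two. Define a homomorphism
$$\alpha:W_{120}\to(H*\langle q\rangle)\times W_{12}$$
by sending a lower facet $F$ to $(1,c(F))\in H$, the facet $q$ to $q$, and $v^7$ to the generator $v$ of $W_{12}$. It is well defined because $q$ is adjacent only to facets of layer $7$.

**Lemma 5.2.1.** *The homomorphism $\alpha$ is surjective. Its kernel is the normal closure $N_1$ of the symmetries of the special vertices.*

*Proof.* Clearly $N_1\subset\ker\alpha$. Let $H'\subset W_{120}/N_1$ be generated by the lower facets. By Lemma 5.1.1 b), it maps onto $H$. In particular, $\alpha$ is surjective.

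In $W_{120}/N_1$, any facet at a special vertex is the product of the other three. The following entries $(v,j)$ of Table 3, taken in order and together with their orbits, express every facet of layers $2,\dots,6$ through earlier ones:

- layer 2: row 2 at $(A_0,2),(A_0,3),(A_0,5)$, then row 3 at $(A_0,2)$;
- layer 3: row 4 at $(A_0,1),(B_0,1)$;
- layer 4: row 5 at $(A_0,3),(A_0,4),(A_0,5),(B_0,1),(B_0,2)$;
- layer 5: row 8 at $(A_0,3),(B_0,4)$;
- layer 6: row 9 at $(A_0,1),(A_0,3),(A_0,5)$, and row 10 at $(A_0,2)$.

So $H'$ is generated by layers $0$ and $1$. We omit the superscript $1$. Row 1 gives
$$p=A_0A_1A_2=D_0D_1D_2,\qquad B_i=A_i,\qquad C_i=D_i.$$
By (1.3.1), $A_i$ commutes with $C_i$, and $B_i$ commutes with $C_j$ for $j\ne i$. Hence every $A_i$ commutes with every $D_j$. Thus $H'$ is generated by the five commuting involutions $p,A_0,A_1,D_0,D_1$. So $|H'|\le32$, and $H'\to H$ is an isomorphism.

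By Lemma 5.1.1 b), the lower facets adjacent to $v^7$ generate $H'$. Hence layer $7$ commutes with $H'$, and it also commutes with $q$. This gives a surjective homomorphism $(H*\langle q\rangle)\times W_{12}\to W_{120}/N_1$ which is inverse to the map induced by $\alpha$. ∎

### 5.3. Proof of Theorem 2.2.2

Let $R$ be the kernel of the retraction $H*\langle q\rangle\to H$ which kills $q$. It is generated by the conjugates of $q$. Let $\eta:R\to\mathbb Z/2$ count the letters $q$, and let $\mu_3$ be the orientation character of $W_{12}$. Put
$$\Lambda_1=\{(b,\gamma)\in R\times\Lambda\mid\eta(b)=\mu_3(\gamma)\},\qquad\Lambda^\sharp=\alpha^{-1}(\Lambda_1).$$
This construction preserves inclusions, and $\Lambda^\sharp$ has index $32\cdot2\cdot[W_{12}:\Lambda]$. A word representing an element of $\Lambda^\sharp$ has an even number of lower letters and an even number of other letters. So $\Lambda^\sharp$ preserves orientation.

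a) The group $\Lambda^\sharp$ contains $N_1$, so it has torsion. Let a torsion element be conjugate to the product of a set $S$ of pairwise adjacent facets. The lower facets in $S$ have zero sum in $H$. So their number is even, and it is not two by Lemma 5.1.1 a). If it is four, then $S$ is a special vertex.

Otherwise $S$ lies in layers $7$ and $8$ and has even size. It then meets layer $7$, so our element projects to a torsion element of $\Lambda$. That element is a central symmetry of $\mathbb H^3$. Hence $S$ consists of three facets of layer $7$ together with $q$. In both cases $|S|=4$, which proves a).

b) By a), the non-trivial elements of $\alpha(\operatorname{Tor}\Lambda^\sharp)$ are pairs $(q',\tau)$, where $q'$ is conjugate to $q$ and $\tau\in\operatorname{Tor}\Lambda$. All such pairs occur, since $\alpha$ is surjective and the two coordinates can be conjugated independently.

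Fix $\tau\in\operatorname{Tor}\Lambda$. The products
$$(q',\tau)(q'',\tau)=(q'q'',1)$$
generate $\ker\eta\times\{1\}$, which is the kernel of the surjection $\Lambda_1\to\Lambda$. Therefore
$$\Lambda_1/\langle\alpha(\operatorname{Tor}\Lambda^\sharp)\rangle\cong\overline\Lambda.$$
Now b) follows from Lemma 5.2.1 and (2.1.1).

Finally, let $\mu$ equal $1$ on $q$ and on the marked facets, and $0$ on all other facets. By Lemma 5.1.1 c), it equals $1$ on both kinds of torsion elements found in a). This completes the proof. ∎

## Table 1

*The facets of $P$ and the homomorphisms $\varphi$, $\psi\varphi$ and $\chi$.*

| Facet | Adjacent facets | $\varphi$ | $\psi\varphi$ | $\chi$ |
|---|---|---|---|---|
| $A_i$ | $A_{i+1},A_{i+2},C_i,E_i^1,E_i^5,E_{i+2}^1,E_{i+2}^2$ | $x_i$ | $\xi_i$ | $u_i$ |
| $C_i$ | $A_i,D_{i+1},D_{i+2},E_i^4,E_i^5,E_{i+2}^2,E_{i+2}^3$ | $1$ | $1$ | $u_i$ |
| $D_i$ | $C_{i+1},C_{i+2},D_{i+1},D_{i+2},E_{i+1}^3,E_{i+1}^4$ | $z$ | $\xi_0$ | $u_i$ |
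| $E_i^1$ | $A_i,A_{i+1},E_i^5,E_i^2,O_i$ | $1$ | $1$ | $u_i$ |
| $E_i^2$ | $A_{i+1},C_{i+1},E_i^1,E_i^3,O_i$ | $1$ | $1$ | $u_{i+2}$ |
| $E_i^3$ | $C_{i+1},D_{i+2},E_i^2,E_i^4,O_i$ | $1$ | $1$ | $u_i$ |
| $E_i^4$ | $D_{i+2},C_i,E_i^3,E_i^5,O_i$ | $z$ | $\xi_0$ | $u_{i+1}$ |
| $E_i^5$ | $C_i,A_i,E_i^4,E_i^1,O_i$ | $s_i$ | $\xi_0$ | $1$ |
| $O_i$ | $E_i^1,\dots,E_i^5$ | $1$ | $1$ | $u_{i+1}$ |

## Table 2

*The colouring (5.1.1) round $A_0$ and $B_0$. Lists are for $j=1,\dots,5$.*

| Facet | $v=A_0$ | $v=B_0$ |
|---|---|---|
| (neighbours $w_j$) | $A_1,B_2,C_0,B_1,A_2$ | $A_1,C_1,D_0,C_2,A_2$ |
| $v^1;\ v^3;\ v^5$ | $10;\ 11;\ 33$ | $10;\ 20;\ 02$ |
| $w_j^1$ | $20,\ 30,\ 01,\ 20,\ 30$ | $20,\ 02,\ 01,\ 03,\ 30$ |
| $t_j^2$ | $01,\ 21^*,\ 31^*,\ 03,\ 00^*$ | $32^*,\ 13^*,\ 12^*,\ 23^*,\ 02$ |
| $e_j^4$ | $23,\ 30,\ 01^*,\ 23,\ 12$ | $10,\ 01^*,\ 10^*,\ 30^*,\ 12$ |
| $o_j^4$ | $31,\ 03^*,\ 10^*,\ 20,\ 31$ | $02^*,\ 32,\ 03,\ 03^*,\ 31$ |
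| $t_j^6$ | $22^*,\ 02,\ 32^*,\ 11^*,\ 00^*$ | $03,\ 23^*,\ 20,\ 21^*,\ 33^*$ |

## Table 3

*Colour sums at the vertices with four lower facets, for $j=1,\dots,5$.*

| Row | Facets | $v=A_0$ | $v=B_0$ |
|---|---|---|---|
| 1 | $p,\ v^1,\ w_j^1,\ w_{j+1}^1$ | **00** 21 31 **00** **00** | 32 13 12 23 **00** |
| 2 | $v^1,\ w_j^1,\ w_{j+1}^1,\ t_j^2$ | 01 **00** **00** 03 **00** | **00** **00** **00** **00** 02 |
| 3 | $v^1,\ w_j^1,\ t_{j-1}^2,\ t_j^2$ | 31 **00** 01 02 23 | **00** 33 10 22 01 |
| 4 | $v^1,\ t_{j-1}^2,\ t_j^2,\ v^3$ | **00** 21 11 33 02 | **00** 11 31 01 11 |
| 5 | $t_{j-1}^2,\ t_j^2,\ v^3,\ e_j^4$ | 33 01 **00** **00** **00** | **00** **00** 31 21 13 |
| 6 | $t_j^2,\ v^3,\ e_j^4,\ e_{j+1}^4$ | 03 01 02 23 20 | 03 22 12 21 20 |
| 7 | $t_j^2,\ e_j^4,\ e_{j+1}^4,\ o_j^4$ | 23 13 03 12 **00** | 21 30 31 02 31 |
| 8 | $v^3,\ e_j^4,\ e_{j+1}^4,\ v^5$ | 31 13 **00** 13 13 | 33 33 02 **00** 20 |
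| 9 | $e_j^4,\ e_{j+1}^4,\ o_j^4,\ t_j^6$ | **00** 30 **00** **00** **00** | 10 **00** 03 **00** **00** |
| 10 | $e_j^4,\ e_{j+1}^4,\ v^5,\ t_j^6$ | 02 **00** 23 13 02 | 10 30 02 01 33 |
| 11 | $e_j^4,\ v^5,\ t_{j-1}^6,\ t_j^6$ | 32 23 02 33 30 | 22 23 11 33 02 |

## References

[A] M. A. Armstrong, *The fundamental group of the orbit space of a discontinuous group*, Proc. Cambridge Philos. Soc. **64** (1968), 299–301.

[C] H. S. M. Coxeter, *Regular polytopes*, 3rd ed., Dover, 1973.

[D] M. W. Davis, *The geometry and topology of Coxeter groups*, Princeton Univ. Press, 2008.

[DJ] M. W. Davis and T. Januszkiewicz, *Convex polytopes, Coxeter orbifolds and torus actions*, Duke Math. J. **62** (1991), 417–451.

[FP] J. Fine and D. Panov, *Hyperbolic geometry and non-Kähler manifolds with trivial canonical bundle*, Geom. Topol. **14** (2010), 1723–1763.

[K] M. Kapovich, *Dirichlet fundamental domains and topology of projective varieties*, Invent. Math. **194** (2013), 631–672; arXiv:1201.3129.

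[PP1] D. Panov and A. Petrunin, *Telescopic actions*, Geom. Funct. Anal. **22** (2012), 1814–1831.

[PP2] D. Panov and A. Petrunin, *The telescopic construction; a microsurvey*, arXiv:1402.4503.

[Ve] A. Yu. Vesnin, *Three-dimensional hyperbolic manifolds of Löbell type*, Siberian Math. J. **28** (1987), 731–734.

[V] È. B. Vinberg, *Discrete groups generated by reflections in Lobachevskii spaces*, Mat. Sb. **72** (1967), 471–488.
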